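\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\sa}{\mathsf a}
\newcommand{\sd}{\mathsf d}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\mm}{{\bar m}}
\newcommand{\rr}{{\bar r}}
\newcommand{\an}{{\mathrm{an}}}
\newcommand{\qKZ}{\mathrm{qKZ}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\res}{\operatorname{res}}

\begin{document}

\title{The hypergeometric map at arbitrary resonances}
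\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hypergeometric solutions of the rational qKZ equation for $sl(2)$ define a map from
a module over the quantum loop algebra to a module over the Yangian. We show that
this map comes from an exact functor which exists for all values of the parameters,
including roots of unity. We describe the singularities of the map and its action
on submodules at arbitrary intersections of resonance hyperplanes.
\end{abstract}

\maketitle

\section{Introduction}

The quantized Knizhnik--Zamolodchikov (qKZ) equation is a holonomic difference
system built from $R$ matrices. It governs form factors in integrable field theory
\cite{S} and matrix elements of vertex operators \cite{FR}. We deal with the
rational equation for $sl(2)$ with step $p$, $\Real p<0$, and twist $\kappa=e^\mu$,
$0<\Imag\mu<2\pi$. We set $q=e^{\pi i/p}$ and assume $q\ne\pm1$.

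Tarasov and Varchenko \cite{TV} solved this equation by hypergeometric integrals.
Their solutions are encoded in the hypergeometric map
\[
\qKZ(z,\la):\;V_q(z,\la)\to V(z,\la),
\]
which is meromorphic in $z,\la\in\C^n$. Here $V(z,\la)$ is a tensor product of $n$
evaluation Verma modules over the Yangian, with evaluation points $z_a$ and highest
weights $\la_a$, and $V_q(z,\la)$ is its analog for the quantum loop algebra. The
modules may become reducible, and the map may become singular, on the
\emph{resonance hyperplanes}
\[
H_{ab}^{k,j}:\quad z_a-z_b+\la_a+\la_b=k+jp,\qquad
1\le a,b\le n,\quad k\in\Z_{\ge0},\quad j\in\Z .
\]

Mukhin and Varchenko \cite{MV2} studied the map for $p\notin\Q$ at points lying on
a single resonance hyperplane. There each module has at most one proper nonzero
submodule. They proved that the map, or its residue, respects these submodules and
induces hypergeometric maps with new parameters (Theorem 29 and Corollaries 30--32
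in \cite{MV2}). From this they derived a list of singular hyperplanes (Theorem 34
in \cite{MV2}).

We allow any number of simultaneous resonances, and we allow rational $p$. There
are three results.

\emph{The functor.} Let $Y$ and $U$ be the truncations of the Yangian and of the
quantum loop algebra which act on $n$-fold tensor products of evaluation modules.
We construct a homomorphism from $U$ to a completion of $Y$. It gives an exact
faithful functor $\Phi$ from the whole category $\cO$ of $Y$-modules to
$U$-modules, for every $p$ as above. The map $\qKZ(z,\la)$ is a homomorphism of
$U$-modules $V_q(z,\la)\to\Phi V(z,\la)$ wherever it is holomorphic, see Theorem
\ref{functor}. At an arbitrary point, each order of its zero or pole along a curve
gives an isomorphism between subquotients of these modules, see Corollary
\ref{filtration}.

\emph{Submodules.} Suppose that $p\notin\Q$ and that no two of the numbers
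$z_a\pm\la_a$ differ by an element of $\Z+jp$ with $j\in\Z\setminus\{0\}$. This
allows arbitrarily many resonances with $j=0$. Then the $U$-submodules of
$\Phi V(z,\la)$ are exactly the Yangian submodules, see Theorem \ref{submodules}.
The hypergeometric map is a product of trigonometric $R$ matrices followed by a
holomorphic isomorphism which identifies the lattices of submodules, see Corollary
\ref{R matrices}.

\emph{Singularities.} The map $\qKZ$ is holomorphic at a point if and only if the
point lies on no $H^{k,j}_{ab}$ with $a<b$, $j\le0$. Its inverse is holomorphic if
and only if the point lies on no $H^{k,j}_{ab}$ with $a>b$, $j\ge0$, or with $a=b$,
$j>0$, see Theorem \ref{singularities}. The last family has to be added to the list
in \cite{MV2}, see Example \ref{n=1}.

A functor relating the two algebras through the qKZ equation was anticipated in
\cite{TV}. Gautam and Toledano Laredo constructed a homomorphism between formal
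completions in \cite{GT1}, and a functor for numerical $q$ in \cite{GT2}, using
abelian difference equations. Tensor structures on it are studied in \cite{GT3},
\cite{GTW}. Their functor exists for every symmetrizable Kac--Moody algebra, but it
requires $q$ not to be a root of unity and the modules to be integrable and
non-congruent. The functor $\Phi$ is constructed for $gl(2)$ only and needs none of
these three conditions. For integral parameters, the categories $\cO$ on the two
sides are described by quiver Hecke algebras in \cite{KTWWY} and \cite{VV}. In view
of these works, the point of Theorem \ref{submodules} is that the correspondence of
submodules is realized by the hypergeometric integrals.

Our method is to transport the action of $U$ to Yangian Verma modules by the
hypergeometric pairing. The resulting operators turn out to be entire in the
highest weight and to commute with embeddings of Verma modules. Every family of
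operators with these two properties comes from the completion of $Y$. For this last
step we adapt the recursion by which Kac \cite{K} constructed central elements for
Kac--Moody algebras. The analytic input is the determinant formula of \cite{TV} and
a residue computation going back to \cite{MV1}, \cite{MV2}.

Section \ref{spaces} collects the facts we need about the rational and
trigonometric modules. In Section \ref{completion} we describe the completion of
$Y$. Sections \ref{pairing} and \ref{residues} treat the pairing. The three results
are proved in Sections \ref{functor section}--\ref{singularities section}.

\section{Rational and trigonometric hypergeometric spaces}\label{spaces}

The material of this section is essentially known, see \cite{T1}, \cite{TV},
\cite{MV2}. We present it in a form which remains valid at roots of unity.

\subsection{Parameters}

Fix $n$. Set $x_a=z_a+\la_a$ and $y_a=z_a-\la_a$. We use the coordinates $(x,y)$
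and $(z,\la)$ interchangeably, and write $\mathbf e_a$ for the standard basis
vectors of $\C^n$. Let
\[
\Omega=\{(x,y,p)\in\C^{2n+1}\ |\ \Real p<0,\ 1/p\notin\Z\}.
\]
The hyperplane $H_{ab}^{k,j}\subset\Omega$ has equation $x_a-y_b=k+jp$ and is
connected. A point of it is \emph{generic} if $p\notin\Q$ and the point lies on no
other resonance hyperplane. The polar set of a meromorphic function is a
hypersurface. Hence a meromorphic function on $\Omega$ is holomorphic as soon as it
is holomorphic off the resonance hyperplanes and at their generic points.

We write $f\doteq g$ if $f/g$ extends to a nowhere vanishing holomorphic function
on $\Omega$. The modules of this section are graded by a \emph{level}
$l\in\Z_{\ge0}$, and level $l$ has a fixed basis of
$\delta_l=\binom{n+l-1}{n-1}$ elements. A graded map depending on parameters is
called holomorphic or meromorphic if it is so on every level. Determinants are
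taken on level $l$.

\subsection{The algebras $Y$ and $U$}

We treat two cases together. In the rational case $\theta(u)=u$, and a
$\theta$-polynomial is an ordinary polynomial. In the trigonometric case
$\theta(u)=[u]=\sin(\pi u/p)/\sin(\pi/p)$, and a $\theta$-polynomial of degree
$\le m$ is a linear combination of $q^{ru}=e^{\pi iru/p}$, $r=-m,-m+2,\dots,m$. Set
$\theta(m)!=\theta(1)\cdots\theta(m)$ and
\[
R(u)=\begin{pmatrix}\theta(u+1)&0&0&0\\0&\theta(u)&1&0\\0&1&\theta(u)&0\\
0&0&0&\theta(u+1)\end{pmatrix},\qquad
T(u)=\begin{pmatrix}A(u)&B(u)\\C(u)&D(u)\end{pmatrix}.
\]
Here $A,D$ are $\theta$-polynomials of degree $\le n$, and $B,C$ are
$\theta$-polynomials of degree $\le n-1$. Consider the algebra generated by their
coefficients with the relations
\[
R(u-t)\,T_{(1)}(u)\,T_{(2)}(t)=T_{(2)}(t)\,T_{(1)}(u)\,R(u-t).
\]
In the rational case we also require $A$ and $D$ to be monic of degree $n$, and
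call the algebra $Y$. In the trigonometric case we require, for $A$ and for $D$,
that the product of the coefficients of $q^{nu}$ and $q^{-nu}$ be
$(-1)^n(q-q^{-1})^{-2n}$, and call the algebra $U$. When the two cases appear
together, trigonometric objects carry the index $q$.

We use the following standard consequences of the relations, see \cite{KBI}. The
coefficients of any one entry of $T(u)$ commute with each other, and
\begin{equation}\label{comm}
\begin{aligned}
\theta(u-t)A(u)B(t)&=\theta(u-t-1)B(t)A(u)+B(u)A(t),\\
\theta(u-t)D(u)B(t)&=\theta(u-t+1)B(t)D(u)-B(u)D(t),\\
\theta(u-t)\,[C(u),B(t)]&=A(t)D(u)-A(u)D(t),\\
\theta(u-t)\,[D(u),A(t)]&=B(t)C(u)-B(u)C(t).
\end{aligned}
\end{equation}
The quantum determinant $\Delta(u)=A(u+1)D(u)-B(u+1)C(u)$ is central. There is an
anti-automorphism which fixes $A,D$ and exchanges $B,C$. We use it to make the
graded dual of a module into a module.

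For $\mm\in\Z_{\ge0}^n$, set $|\mm|=\sum m_a$, and let $B^\mm$, $C^\mm$ be the
corresponding monomials in the $n$ coefficients of $B(u)$, $C(u)$. A vector $w$ is
a \emph{highest vector of weight} $(x,y)$ if
\[
C(u)w=0,\qquad A(u)w=\sa(u)w,\qquad D(u)w=\sd(u)w,
\]
where $\sa(u)=\prod_b\theta(u-y_b)$ and $\sd(u)=\prod_a\theta(u-x_a)$.

\subsection{Tensor products and weight functions}

The Verma module with highest weight $\la_a$ has a basis $v_m$, $m\ge0$, with
\[
hv_m=(\la_a-m)v_m,\qquad fv_m=\theta(m+1)v_{m+1},\qquad
ev_m=\theta(2\la_a-m+1)v_{m-1}.
\]
Thus $v_m=f^mv_0/\theta(m)!$, so that at roots of unity we use divided powers. The
tensor product of these $n$ modules has the basis $v_\mm$, where $v_\mm$ has level
$|\mm|$. Let
\[
L_a(u)=\begin{pmatrix}\theta(u-z_a+h)&f\\e&\theta(u-z_a-h)\end{pmatrix}
\]
act in the $a$-th factor. For a total order $a_1\prec\dots\prec a_n$ on
$\{1,\dots,n\}$, the formula $T(u)=L_{a_1}(u)\cdots L_{a_n}(u)$ defines a module
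$V^\prec(x,y)$ with the highest vector $v_{\bar0}$ of weight $(x,y)$. As in
\cite{MV2}, we take opposite orders in the two cases:
\[
V(z,\la)=V^<(x,y),\qquad V_q(z,\la)=V_q^>(x,y).
\]

The \emph{hypergeometric space} is $F=\bigoplus_l F_l$, where $F_l$ consists of the
symmetric functions of $t_1,\dots,t_l$ which are $\theta$-polynomials of degree
$\le n-1$ in each variable. Its fixed basis consists of the symmetrized monomials.
For $|\mm|=l$, the \emph{weight function} $P^\prec_\mm\in F_l$ is
\[
P_\mm^\prec=\sum_{I_1,\dots,I_n}\ \prod_a\prod_{i\in I_a}
\Bigl(\prod_{b\prec a}\theta(t_i-y_b)\prod_{b\succ a}\theta(t_i-x_b)\Bigr)
\prod_{a\prec b}\ \prod_{i\in I_a,\,j\in I_b}\frac{\theta(t_i-t_j+1)}{\theta(t_i-t_j)} .
\]
The sum is over partitions of $\{1,\dots,l\}$ into blocks with $|I_a|=m_a$. In
$V^\prec$ one has, see \cite{KBI} and Section 4 of \cite{TV},
\begin{equation}\label{BC}
\begin{aligned}
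B(t_1)\cdots B(t_l)\,v_{\bar0}&=\sum_{|\mm|=l}P^\prec_\mm(t)\prod_a\theta(m_a)!\;v_\mm,\\
C(t_1)\cdots C(t_l)\,v_\mm&=P^\succ_\mm(t)\prod_a\prod_{k=0}^{m_a-1}\theta(x_a-y_a-k)\;v_{\bar0},
\end{aligned}
\end{equation}
where $\succ$ is the opposite order. Set
$\Theta_{ab}=\prod_{k=0}^{l-1}\theta(x_a-y_b-k)^{\delta_{l-k-1}}$.

\begin{lemma}\label{weight det}
{\rm(Cf. Proposition B.1 in \cite{T2}.)} The determinant of the functions
$P^\prec_\mm$, $|\mm|=l$, in the fixed basis of $F_l$ is
$\doteq\prod_{b\prec a}\Theta_{ab}$.
\end{lemma}

\begin{proof}
We may take the usual order. Evaluate $P^<_\mm$ at the point with coordinates
$x_a-k$, $0\le k<m'_a$, for parameters in general position. A term survives only if
each coordinate $x_a-k$ lies in a block $I_b$ with $b\ge a$. So the matrix of
values is triangular. Its diagonal entry is
$\prod_{b<a}\prod_{k<m_a}\theta(x_a-y_b-k)$ times a nonzero function of $x,p$.
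There are $\delta_{l-k-1}$ indices $\mm$ with $m_a>k$. Hence the ratio of the two
sides is nonzero and independent of $y$. Evaluation at the points with coordinates
$y_b+k$ shows in the same way that it is independent of $x$.

In the trigonometric case, let $q^{2x_a}\to\infty$ and $q^{2y_a}\to0$ for all $a$.
Up to monomial factors and powers of $q-q^{-1}$, the weight functions tend to the
Hall--Littlewood polynomials in $q^{2t_1},\dots,q^{2t_l}$. These are unitriangular
in the monomial basis for every $q$, see Section III.2 of \cite{M}. So the ratio
has no zeros or poles in $p$.
\end{proof}

\subsection{The modules $M$ and $F$}

Let $M=\bigoplus_l M_l$ be the polynomial ring in the coefficients of $B(u)$, with
unit $v$. Identify $M_l$ with $F_l^*$ so that $B(t_1)\cdots B(t_l)v$ is evaluation
at $(t_1,\dots,t_l)$. Then the basis $B^\mm v$ is dual to the fixed basis of $F$.

\begin{lemma}\label{Verma}
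There is a module structure $M(x,y)$ on $M$ in which $B(u)$ acts by multiplication
and $v$ is a highest vector of weight $(x,y)$. The action is holomorphic on
$\Omega$ and depends on $x,y$ only through $\sa,\sd$. For every highest vector $w$
of weight $(x,y)$ in any module, the map $B^\mm v\mapsto B^\mm w$ is a
homomorphism.
\end{lemma}

\begin{proof}
By \eqref{comm}, any entry of $T(u)$ sends $B(t_1)\cdots B(t_l)w$ to a linear
combination of vectors of the same form with arguments among $u,t_1,\dots,t_l$. The
coefficients do not depend on the module. They are polynomial in the values of
$\sa,\sd$, and holomorphic in $p$ as long as $\theta$ does not vanish at the
differences of the arguments. Locally in $p$, choose finitely many such values of
$u$ and $t$ which determine the coefficients of $T(u)$ and give a basis of $M_l$.
We obtain holomorphic operators on $M$ which every map $B^\mm v\mapsto B^\mm w$
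intertwines with the generators. For $w=v_{\bar0}\in V^\prec$, this map is
bijective on a dense set of parameters by \eqref{BC} and Lemma \ref{weight det}.
Hence the operators do not depend on the choices and satisfy the relations.
\end{proof}

Let $F(x,y)$ be the dual module of $M(x,y)$. We have homomorphisms
\[
M(x,y)\xrightarrow{\ \eta^\prec\ }V^\prec(x,y)\xrightarrow{\ \rho^\prec\ }F(x,y),
\qquad v\mapsto v_{\bar0}\mapsto1 .
\]
Here $\rho^\prec$ is the transpose of the map from $M(x,y)$ to the dual of
$V^\prec$, so that $C(t_1)\cdots C(t_l)w=(\rho^\prec w)(t)\,v_{\bar0}$ for $w$ of
level $l$. The composition $S=\rho^\prec\eta^\prec$ is the \emph{Shapovalov map}.
It is symmetric and independent of the order. For $w\in M_l$, the coordinates of
$Sw$ are the numbers $C^\mm w\in M_0=\C$, $|\mm|=l$. By \eqref{BC} and Lemma
\ref{weight det},
\begin{equation}\label{dets}
\det\eta^\prec\doteq c_l\prod_{b\prec a}\Theta_{ab},\qquad
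\det\rho^\prec\doteq\prod_{a\preceq b}\Theta_{ab},\qquad
\det S\doteq c_l\prod_{a,b}\Theta_{ab},
\end{equation}
where $c_l=\prod_{|\mm|=l}\prod_a\theta(m_a)!$. The factor $c_l$ can vanish only in
the trigonometric case with $p\in\Q$. On all three modules $\Delta(u)$ acts by the
scalar $\sa(u+1)\sd(u)$. This is clear for $M$, and follows for the other two by
continuity.

\subsection{Resonances}

Let $H=H^{k,j}_{ab}$, with $j=0$ in the rational case. For a point of $H$ set
\[
x'=x-(k+1)\mathbf e_a,\qquad y'=y+(k+1)\mathbf e_b .
\]
Let $\iota:M\to M$ be multiplication by $B(x_a)B(x_a-1)\cdots B(x_a-k)$. It is
injective. Its transpose is the surjective map
$(\iota^*P)(t)=P(x_a,x_a-1,\dots,x_a-k,t)$.

\begin{lemma}\label{iota}
{\rm(Cf. Theorems 12 and 24 in \cite{MV2}.)} At every point of $H$, the maps
$\iota:M(x',y')\to M(x,y)$ and $\iota^*:F(x,y)\to F(x',y')$ are homomorphisms. At a
generic point, $\ker S=\im\iota$ and $\im S=\ker\iota^*$. On levels $l>k$, the map
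$S^{-1}$ has a simple pole along $H$, and its residue at a generic point has image
$\ker S$ and kernel $\im S$.
\end{lemma}

\begin{proof}
By continuity we may assume $p\notin\Q$. Let $t_i=x_a-i$, $i=0,\dots,k$, and
$w=\iota v$. By \eqref{comm},
\[
A(u)w=\sa(u)\prod_i\frac{\theta(u-t_i-1)}{\theta(u-t_i)}\,w+
\sum_i\frac{\sa(t_i)}{\theta(u-t_i)}
\prod_{r\ne i}\frac{\theta(t_i-t_r-1)}{\theta(t_i-t_r)}\;B(u)\prod_{r\ne i}B(t_r)\,v .
\]
Every term of the sum vanishes, because $t_{i+1}=t_i-1$ and $\sa(t_k)=0$. The
formula for $D(u)w$ is similar and uses $\sd(t_0)=0$. The eigenvalues obtained are
those of weight $(x',y')$. The product $\sa(u+1)\sd(u)$ is the same for $(x,y)$ and
$(x',y')$. Applying $\Delta(u)$ to $w$, we get $B(u+1)C(u)w=0$, and so $C(u)w=0$.
Now Lemma \ref{Verma} gives the first statement.

We have $Sw=0$, hence $S\iota=0$. Near a generic point, complete the vectors
$\iota B^\mm v$, $|\mm|=l-k-1$, to a holomorphic basis of $M_l$. In this basis
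$S=\widetilde S\cdot\operatorname{diag}(\eps,\dots,\eps,1,\dots,1)$, where $\eps$
is the equation of $H$, repeated $\delta_{l-k-1}$ times, and $\widetilde S$ is
holomorphic. By \eqref{dets}, $\widetilde S$ is invertible. Together with the
symmetry of $S$, this gives the remaining statements.
\end{proof}

\section{A completion of the Yangian}\label{completion}

\subsection{The algebra $\widehat Y$ and the category $\cO$}

In this section $\theta(u)=u$. Let $Z$ be the ring of polynomial functions on the
space of monic polynomials of degree $2n$, and $Z^\an$ the ring of entire
functions on it. The coefficients of $\Delta(u)$ define a map from $Z$ to the
center of $Y$. Set $Y^\an=Z^\an\otimes_ZY$. Grade this algebra by $\deg B=1$,
$\deg C=-1$, $\deg A=\deg D=0$. Let $\cI_m\subset Y^\an$ be the left ideal
generated by the $C^\mm$ with $|\mm|=m$.

The algebra $Y$ is spanned by monomials in which the coefficients of $B,A,D,C$
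appear in this order. So every homogeneous element of degree $\le-m$ lies in
$\cI_m$, and $\cI_{m+r}Y^\an_r\subset\cI_m$. Therefore
\[
\widehat Y=\bigoplus_{r\in\Z}\widehat Y_r,\qquad
\widehat Y_r=\varprojlim_m\ Y^\an_r/(Y_r^\an\cap\cI_m),
\]
is an algebra. We also write $\cI_m$ for the closure of $\cI_m$ in $\widehat Y$.

Let $\cO$ be the category of $Y$-modules in which every vector is annihilated by an
ideal of finite codimension in $Z$ and by all $C^\mm$ with $|\mm|$ large enough. It
contains $M(x,y)$, $F(x,y)$, $V^\prec(x,y)$ and is closed under subquotients and
direct sums. If $\mathfrak a\subset Z$ has finite codimension, then
$Z/\mathfrak a=Z^\an/\mathfrak aZ^\an$. Hence $\widehat Y$ acts on every module in
$\cO$. This action preserves $Y$-submodules and commutes with $Y$-homomorphisms. On
$M(x,y)$ and $V^\prec(x,y)$, each element of $\widehat Y$ acts by an entire
function of $(x,y)$.

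We call a function of $(x,y)$ \emph{symmetric} if it is symmetric in $x$ and in $y$
separately. Let $\Lambda$ and $\Lambda^\an$ be the rings of symmetric polynomials
and of symmetric entire functions. The map $(\sa,\sd)\mapsto\sa(u+1)\sd(u)$
identifies $Z$ with the polynomials symmetric in all $2n$ variables $x_a$, $y_b-1$.
So $\Lambda$ is a free $Z$-module of finite rank, and consequently
$\Lambda^\an=Z^\an\otimes_Z\Lambda$.

Modulo the left ideal generated by the coefficients of $C$, the algebra $Y_0$ is
generated by the coefficients of $A$ and $D$, and these commute by \eqref{comm}.
Taking the eigenvalue on $v\in M(x,y)$ identifies this quotient with $\Lambda$.
Therefore
\[
Y_0^\an/(Y^\an_0\cap\cI_1)\simeq\Lambda^\an .
\]
Choose a linear section $c\mapsto\hat c\in Y_0^\an$. Then $Y^\an$ is spanned by
$\cI_1$ and the elements $B^\rr\hat c$. Multiplying by $C^\mm$ on the right and
iterating, we see that every element of $\widehat Y_r$ is a series
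\begin{equation}\label{series}
\sum_{m\ge0}\ \sum_{|\mm|=m,\ |\rr|=m+r}B^\rr\,\hat c_{\rr\mm}\,C^\mm,\qquad
c_{\rr\mm}\in\Lambda^\an .
\end{equation}

\subsection{Admissible families of operators}

An \emph{admissible family of degree $r$} is a family of operators
$X(x,y):M_l\to M_{l+r}$, $l\ge0$, which is entire and symmetric in $(x,y)$ and
satisfies
\begin{equation}\label{admissible}
X(x,y)\,\iota=\iota\,X(x',y')
\end{equation}
on every hyperplane $x_a-y_b=k$, $k\in\Z_{\ge0}$.

\begin{thm}\label{Kac}
The action on the modules $M(x,y)$ is a bijection from $\widehat Y_r$ onto the
space of admissible families of degree $r$.
\end{thm}

\begin{proof}
We follow the recursion of \cite{K}. Elements of $\widehat Y_r$ give admissible
families by Lemma \ref{iota}. View the coefficients in \eqref{series} with
$|\mm|=m$ as a matrix $c^{(m)}:F_m\to M_{m+r}$. The $m$-th term of \eqref{series}
acts by zero on $M_l$ for $l<m$, and by $c^{(m)}S$ on $M_m$. If $m$ is the least
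index with $c^{(m)}\ne0$, then the series acts on $M_m$ by $c^{(m)}S\ne0$. This
proves injectivity.

Let $X$ be an admissible family which vanishes identically on $M_l$ for all $l<m$.
Set $c^{(m)}=XS^{-1}:F_m\to M_{m+r}$. This matrix is a symmetric meromorphic
function, with at most simple poles on the hyperplanes $x_a-y_b=k$, $0\le k<m$. At
a generic point of such a hyperplane, the residue of $S^{-1}$ has image
$\iota M_{m-k-1}$. By \eqref{admissible}, $X$ vanishes on this subspace. Hence
$c^{(m)}$ is entire. Subtracting from $X$ the corresponding term of \eqref{series},
we obtain an admissible family which vanishes on $M_l$ for all $l\le m$.
Surjectivity follows by induction on $m$.
\end{proof}

\section{Hypergeometric pairing and the hypergeometric functor}

\subsection{The hypergeometric pairing}\label{pairing}

Set $\al_a=x_a/p$, $\bt_a=y_a/p$ and $\gm=-1/p$, so that $\Real\gm>0$. Let
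\[
g(s)=e^{(\mu-\pi i)s}\prod_{a=1}^n\Gamma(s-\bt_a)\Gamma(\al_a-s),\qquad
\chi(s)=\frac{\Gamma(\gm+s)\Gamma(\gm-s)}{\Gamma(s)\Gamma(-s)} .
\]
Let $\Omega_0\subset\Omega$ be the domain where there is a real $c$ with
$\Real\bt_b<c<\Real\al_a$ for all $a,b$. For $P\in F_l$ and $Q\in F^q_l$, define on
$\Omega_0$
\begin{equation}\label{J}
J(P,Q)=\frac1{l!\,(2\pi i)^l}\int_{\Real s_1=\dots=\Real s_l=c}
P(ps)\,Q(ps)\prod_ig(s_i)\prod_{i<j}\chi(s_i-s_j)\,d^ls .
\end{equation}
The function $\chi$ has polynomial growth on vertical lines, and
$|\Imag\mu-\pi|<\pi$. So by Stirling's formula the integrand decays exponentially,
for a polynomial $P$ of any degree. We view the pairing as a graded map
$J:F^q\to M$. It is a symmetric function of $(x,y)$ and equals $1$ on level $0$.

For two orders $\prec$ and $\lhd$, set
\[
\Psi^\prec_\lhd=\eta^\prec\,J\,\rho_q^\lhd:\ V_q^\lhd(x,y)\to V^\prec(x,y),
\qquad \qKZ(z,\la)=\Psi^<_> .
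\]
For $p\notin\Q$, this is the map $\qKZ$ of \cite{MV2} up to a factor $c(p)^l\ne0$
on level $l$. Indeed, the weight functions of \cite{TV}, \cite{MV2} become the
$P^<_\mm$ once their common factors are removed. The reflection formula for
$\Gamma$ turns the product of these factors with the phase function into
$\prod g\prod\chi$. The remaining factor $\prod_aq^{m_az_a}$ is absorbed by writing
$f=q^{-z_a}f_q$ and $e=q^{z_a}e_q$ in the $a$-th trigonometric factor, where
$e_q,f_q$ are the generators used in \cite{MV2}.

Set $\xi_{ab}^k=(x_a-y_b-k)/p=\al_a-\bt_b+k\gm$. Then $H^{k,j}_{ab}$ is given by
$\xi^k_{ab}=j$.

\begin{thm}\label{TV}
{\rm(Theorem 5.14 in \cite{TV}.)} The determinant of the pairing \eqref{J} between
the rational and the trigonometric weight functions $P^<_\mm$, $|\mm|=l$, is
\[
\doteq\ \prod_{k=0}^{l-1}\Bigl(\prod_{a\le b}\Gamma(\xi_{ab}^k)
\prod_{a>b}\Gamma(-\xi_{ab}^k)^{-1}\Bigr)^{\delta_{l-k-1}} .
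\]
\end{thm}

The omitted factor is explicit in \cite{TV}. It consists of nonvanishing elementary
factors and of powers of $\Gamma((k+1)\gm)/\Gamma(\gm)$. Dividing by the two
determinants of Lemma \ref{weight det} and using the reflection formula, we get
\begin{equation}\label{det J}
\det J\doteq\prod_{a,b}\prod_{k=0}^{l-1}\Gamma(\xi^k_{ab})^{\delta_{l-k-1}} .
\end{equation}

\begin{lemma}\label{continuation}
The map $J$ extends meromorphically to $\Omega$. On level $l$ it is holomorphic and
invertible off the hyperplanes $H^{k,j}_{ab}$ with $k<l$, $j\le0$. The map $J^{-1}$
is holomorphic on $\Omega$. Moreover, $J(x+p\mathbf e_a,y)=K_aJ(x,y)$, where $K_a$
is holomorphic on $\Omega$ and invertible off the hyperplanes $H^{k,0}_{ab}$.
\end{lemma}

\begin{proof}
We reduce modulo total differences, as in \cite{TV}. Let $\omega(s)$ be the
integrand of \eqref{J} without the factor $P$. Let $r(s)$ be a homogeneous
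polynomial, symmetric in $s_2,\dots,s_l$. For $s_2,\dots,s_l$ on the contour, the
function
\[
\omega(s)\,r(s)\prod_a(s_1-\al_a)\prod_{i>1}\frac{s_1-s_i-\gm}{s_1-s_i}
\]
is holomorphic in the strip $c\le\Real s_1\le c+1$. The shift $s_1\mapsto s_1+1$
turns it into
\[
\kappa\,\omega(s)\,r(s_1+1,s_2,\dots,s_l)\prod_a(s_1-\bt_a)
\prod_{i>1}\frac{s_1-s_i+\gm}{s_1-s_i} .
\]
So the difference of these two functions has integral zero. Sum it over the
substitutions $s_1\leftrightarrow s_i$, $i=1,\dots,l$. We obtain $\omega$ times a
symmetric polynomial, whose top degree part is $1-\kappa$ times the corresponding
sum for $s_1^nr(s)$. Every monomial symmetric polynomial with an exponent $\ge n$
is proportional to such a top degree part. By induction on the degree, any
symmetric polynomial can be replaced in \eqref{J} by an element of $F_l$ which is
independent of $Q$ and holomorphic on $\Omega$.

The shift $x\mapsto x+p\mathbf e_a$ multiplies the integrand by
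$\prod_i(\al_a-s_i)$. This gives a matrix $K_a$, holomorphic on $\Omega$, for which
the required equation holds on $\Omega_0$. By \eqref{det J},
$\det K_a\doteq\prod_b\prod_{k<l}(\xi^k_{ab})^{\delta_{l-k-1}}$, and $J$ is
invertible on $\Omega_0$. Any point of $\Omega$ is moved into $\Omega_0$ by
finitely many such shifts. The Lemma follows.
\end{proof}

\subsection{Residues of the pairing}\label{residues}

A version of the next formula appears in the proof of Theorem 29 in \cite{MV2}. We
give a proof, since it is essential for us that the scalar does not depend on the
level.

\begin{lemma}\label{residue}
The map $J$ has at most a simple pole along $H=H^{k,0}_{ab}$, and
\[
(\xi^k_{ab}\,J)\big|_H=c_H\;\iota\circ J(x',y')\circ\iota_q^*,
\]
where $c_H$ is a nonzero meromorphic function on $H$, the same for all levels.
\end{lemma}

Note that $(x',y',p)$ runs over the hyperplane $x'_a-y'_b=-k-2$, which is not a
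resonance hyperplane. So $J(x',y')$ is meromorphic on $H$ and invertible on a dense
subset.

\begin{proof}
Both sides vanish on levels $l\le k$. Let $l>k$. By symmetry we may take $a=b=1$.
Write $\al=\al_1$. It suffices to work in the region
\[
0<\Real\gm<\frac1{k+2},\qquad-\Real\gm<\Real\bt_1<0,\qquad
\Real\bt_a<-1,\quad\Real\al_a>0\quad(a>1),
\]
with $-(k+1)\Real\gm<\Real\al<\Real\gm$. For $0\le r\le k+1$, set
$g_r(s)=g(s)\prod_{i=0}^{r-1}\chi(s-\al-i\gm)$. The product telescopes:
\[
g_r(s)=e^{(\mu-\pi i)s}\,
\frac{\Gamma(\al+r\gm-s)\,\Gamma(s-\al+\gm)}{\Gamma(s-\al-(r-1)\gm)}
\prod_{b\ge1}\Gamma(s-\bt_b)\prod_{a>1}\Gamma(\al_a-s).
\]
Let $J^{(r)}$ be the integral \eqref{J} in $l-r$ variables with $c=0$, in which $g$
is replaced by $g_r$ and the other $r$ arguments of $P$ and $Q$ are set equal to
$x_1,x_1-1,\dots,x_1-r+1$. For $\Real\al>0$ we have $J(P,Q)=J^{(0)}$.

Now decrease $\Real\al$. The only pole of $g_r$ which can reach the imaginary axis
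is $s=\al+r\gm$. To continue $J^{(r)}$ across the line $\Real(\al+r\gm)=0$, move
all contours slightly to the left, let the pole pass the axis, and move the
contours back one at a time. After a residue is taken in one variable, $g_r$ is
replaced by $g_{r+1}$ in the other variables, and $g_{r+1}$ has no poles near the
axis. So there are $l-r$ equal residue terms, and the continuation of $J^{(r)}$ is
$J^{(r)}+b_rJ^{(r+1)}$, where
\[
b_r=-\res_{s=\al+r\gm}g_r=e^{(\mu-\pi i)(\al+r\gm)}\,
\frac{\Gamma((r+1)\gm)}{\Gamma(\gm)}\prod_{b\ge1}\Gamma(\al+r\gm-\bt_b)
\prod_{a>1}\Gamma(\al_a-\al-r\gm).
\]
Therefore, for $-(k+1)\Real\gm<\Real\al<-k\Real\gm$,
\[
J(P,Q)=\sum_{r=0}^{k+1}b_0\cdots b_{r-1}\,J^{(r)} .
\]

This part of the region meets the hyperplane $H$, which is given by
$\al+k\gm=\bt_1$. Near $H$ all $J^{(r)}$ are holomorphic, $b_0,\dots,b_{k-1}$ are
holomorphic and nonzero, and $b_k$ has a simple pole. On $H$ we have
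$x'_1/p=\al+(k+1)\gm$ and $y'_1/p=\al-\gm$. These points are separated by the
imaginary axis, and $g_{k+1}$ is the function $g$ for the parameters $(x',y')$.
Thus $J^{(k+1)}=J(\iota^*P,\iota_q^*Q)(x',y')$ on $H$. The Lemma holds with
$c_H=(\xi^k_{11}b_0\cdots b_k)|_H$.
\end{proof}

\begin{thm}\label{factorization}
The maps $E=JS_q$ and $E'=(SJ)^{-1}$ are holomorphic on $\Omega$. Thus $S_q$ is the
composition of the holomorphic maps
\[
M^q\xrightarrow{\ E\ }M\xrightarrow{\ S\ }F\xrightarrow{\ E'\ }F^q .
\]
For $p\notin\Q$, the map $E$ is invertible off the hyperplanes $H^{k,j}_{ab}$ with
$j>0$. The map $E'$ is invertible off the hyperplanes with $j<0$.
\end{thm}

\begin{proof}
By \eqref{dets} and \eqref{det J},
\begin{equation}\label{det E}
\det E\doteq c^q_l\prod_{a,b}\prod_{k<l}\Gamma(1-\xi^k_{ab})^{-\delta_{l-k-1}},
\qquad
\det E'\doteq\prod_{a,b}\prod_{k<l}\Gamma(1+\xi^k_{ab})^{-\delta_{l-k-1}} .
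\end{equation}
So it suffices to prove that the two maps are holomorphic.

The map $E$ can have poles only along $H^{k,j}_{ab}$ with $j\le0$. For $j=0$ its
residue vanishes by Lemma \ref{residue}, since $\iota_q^*S_q=0$. The shift
$x\mapsto x+p\mathbf e_a$ changes the sign of $\sd_q(u)$. Hence it twists
$M^q(x,y)$ by the automorphism $(A,B,C,D)\mapsto(A,B,-C,-D)$, and multiplies $S_q$
by $(-1)^l$ on level $l$. It follows that
\[
E(x,y)=(-1)^lK_a^{-1}E(x+p\mathbf e_a,y).
\]
The shift sends $H^{k,j}_{ab}$ to $H^{k,j+1}_{ab}$, and $K_a$ is invertible at
generic points of $H^{k,j}_{ab}$ for $j<0$. By descending induction on $j$, the map
$E$ has no poles.

The map $E'=J^{-1}S^{-1}$ can have poles only along $H^{k,0}_{ab}$. At a generic
point of such a hyperplane, $SJ$ is holomorphic by Lemma \ref{residue}, since
$S\iota=0$, and it is invertible by \eqref{det E}.
\end{proof}

\subsection{The hypergeometric functor}\label{functor section}

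\begin{thm}\label{functor}
Let $p$ be any complex number with $\Real p<0$ and $q\ne\pm1$. There is a unique
homomorphism of algebras $\varphi:U\to\widehat Y$ such that
\begin{equation}\label{intertwine}
\varphi(X)\,J=J\,X:\ F^q(x,y)\to M(x,y),\qquad X\in U .
\end{equation}
Pullback along $\varphi$ is an exact faithful functor $\Phi$ from $\cO$ to
$U$-modules. The action of $U$ on $\Phi V^\prec(x,y)$ is entire in $(x,y)$, and
\begin{equation}\label{intertwine Psi}
\varphi(X)\,\Psi^\prec_\lhd=\Psi^\prec_\lhd\,X,\qquad X\in U,
\end{equation}
for any two orders. In particular, $\qKZ(z,\la):V_q(z,\la)\to\Phi V(z,\la)$ is a
homomorphism of $U$-modules at every point where it is holomorphic.
\end{thm}

\begin{proof}
At first let $p$ vary. For a generator $X$ of $U$, consider the meromorphic
operator on $M$
\[
\widetilde X=J\,X|_{F^q}\,J^{-1}=E\,X|_{M^q}\,E^{-1} .
\]
The two expressions agree because $S_q$ is a homomorphism. By Lemma
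\ref{continuation}, the first is holomorphic off the hyperplanes with $j\le0$,
whether or not $p$ is rational. By Theorem \ref{factorization}, the second is
holomorphic at generic points of these hyperplanes. Hence $\widetilde X$ is
holomorphic on $\Omega$. It is symmetric, since $J$ and the action on $F^q$ are.

Take the residue of the identity $\widetilde XJ=JX$ along $H=H^{k,0}_{ab}$. Since
$c_H$ does not depend on the level, it cancels. By Lemmas \ref{residue} and
\ref{iota},
\[
\widetilde X(x,y)\,\iota\,J(x',y')\,\iota_q^*
=\iota\,J(x',y')\,\iota^*_q\,X
=\iota\,J(x',y')\,X\,\iota_q^*
=\iota\,\widetilde X(x',y')\,J(x',y')\,\iota^*_q .
\]
The map $J(x',y')\iota_q^*$ is surjective on a dense subset of $H$. So
$\widetilde X$ satisfies \eqref{admissible} on that subset, and by continuity on
all of $H$.

Now fix $p$. Then $\widetilde X$ is an admissible family, and Theorem \ref{Kac}
gives a unique element $\varphi(X)\in\widehat Y$ acting by it. The operators
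$\widetilde X$ satisfy the relations of $U$ wherever $J$ is holomorphic and
invertible. This is a dense set of $(x,y)$, so they satisfy the relations
everywhere. By the injectivity in Theorem \ref{Kac}, the elements $\varphi(X)$
satisfy them too. This proves the existence and uniqueness of $\varphi$.

The functor $\Phi$ changes neither vector spaces nor linear maps, so it is exact
and faithful. Every element of $\widehat Y$ acts on $V^\prec(x,y)$ by an entire
function and commutes with $\eta^\prec$. The map $\rho_q^\lhd$ commutes with $U$.
Hence \eqref{intertwine} implies \eqref{intertwine Psi}.
\end{proof}

\subsection{Submodules and subquotients}\label{submodules section}

Fix $p$. At an intersection of resonance hyperplanes the map $\qKZ$ may have zeros
and poles of several orders at once. We separate them by filtrations of Jantzen
type. Let $(z(\eps),\la(\eps))$ be a germ of a holomorphic curve through an
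arbitrary point $(z,\la)$, not contained in a resonance hyperplane. For $m\in\Z$,
consider the holomorphic germs $w(\eps)\in V_q(z(\eps),\la(\eps))$, supported on
finitely many levels, for which
\[
w'(\eps)=\eps^{-m}\,\qKZ(z(\eps),\la(\eps))\,w(\eps)
\]
is holomorphic. Let $\mathcal K^m\subset V_q(z,\la)$ be the space of all values
$w(0)$, and $\mathcal N_m\subset V(z,\la)$ the space of all values $w'(0)$. If the
map is holomorphic along the curve, then $\mathcal K^1$ and $\mathcal N_0$ are its
kernel and image at $\eps=0$. If it has a simple pole, then $\mathcal K^0$ and
$\mathcal N_{-1}$ are the kernel and image of the residue.

\begin{corollary}\label{filtration}
The spaces $\mathcal K^m$ form a decreasing filtration of $V_q(z,\la)$, and the
spaces $\mathcal N_m$ form an increasing filtration of $\Phi V(z,\la)$, by
$U$-submodules. The rule $w(0)\mapsto w'(0)$ defines isomorphisms of $U$-modules
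$\mathcal K^m/\mathcal K^{m+1}\to\mathcal N_m/\mathcal N_{m-1}$.
\end{corollary}

\begin{proof}
On each level, the map takes the form $\operatorname{diag}(\eps^{m_i})$ in suitable
holomorphic bases. This gives the statement for vector spaces. By
\eqref{intertwine Psi}, if $(w,w')$ is a pair of germs as above, then so is
$(Xw,\varphi(X)w')$ for every $X\in U$.
\end{proof}

For $N\in\cO$, let $\Pi(N)\subset\C$ be the set of roots of the eigenvalues of
$\Delta(u)$ on $N$. For $V^\prec(x,y)$ it consists of the numbers $x_a$ and
$y_b-1$. We call $N$ \emph{non-congruent} if $p\notin\Q$ and no two elements of
$\Pi(N)$ differ by an element of $\Z+jp$, $j\in\Z\setminus\{0\}$. This is modeled
on the choice of a branch of the logarithm in \cite{GT2}.

\begin{thm}\label{submodules}
Let $N\in\cO$ be non-congruent. Then the $U$-submodules of $\Phi N$ are exactly the
$Y$-submodules of $N$. If $N\oplus N'$ is non-congruent, then
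$\operatorname{Hom}_U(\Phi N,\Phi N')=\operatorname{Hom}_Y(N,N')$.
\end{thm}

\begin{proof}
The second statement follows from the first, applied to the graph of a
homomorphism. For the first we show that $Uw=Yw$ for every $w\in N$. The inclusion
$Uw\subset Yw$ is clear.

Let $\mathfrak a\subset Z$ be the annihilator of $w$, and let
$\bar\Lambda=\Lambda/\mathfrak a\Lambda=\Lambda^\an/\mathfrak a\Lambda^\an$. This
algebra is finite dimensional. At each point $(x,y)$ of its spectrum, all $x_a$ and
$y_b-1$ lie in $\Pi(N)$. Such a point lies on no hyperplane with $j\ne0$. The
matrices $E$ and $E'$ have entries in $\Lambda^\an$, and by Theorem
\ref{factorization} they are invertible over $\bar\Lambda$.

We claim that the coefficients of $\sa_q(u)$ and $\sd_q(u)$ generate $\bar\Lambda$.
It suffices to check that the map $(\sa,\sd)\mapsto(\sa_q,\sd_q)$ separates the
points of the spectrum and has injective differential at each of them. Distinct
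elements of $\Pi(N)$ are not congruent modulo $p\Z$. So the roots of $\sd$ are
exactly the zeros of $\sd_q$ in $\Pi(N)$, with multiplicities, and $\sd_q$
determines $\sd$. Next, $\sd_q=\sd\cdot G$, where $G(u)=\prod_a[u-x_a]/(u-x_a)$ is
holomorphic in $u$ and $\sd$ and does not vanish at the roots of $\sd$. A tangent
vector $\dot\sd$ is a polynomial of degree less than $n$. If
$\dot\sd\,G+\sd\,\dot G=0$, then $\dot\sd$ is divisible by $\sd$, and so
$\dot\sd=0$. The same argument applies to $\sa$. The claim follows.

By the proof of Theorem \ref{Kac}, the first term of a series \eqref{series} is
determined by the action on the lowest level on which the series can act
nontrivially. By \eqref{intertwine}, we have $\varphi(B_q^\rr)v=E(B_q^\rr v)$, and
on $M_{|\mm|}$ we have $\varphi(C_q^\mm)=C_q^\mm J^{-1}=C_q^\mm E'S$. Therefore
\begin{align}
\varphi(C_q^\mm)&\equiv\sum_{|\mm'|=|\mm|}\hat E'_{\mm\mm'}\,C^{\mm'}
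&&\bmod\ \cI_{|\mm|+1},\label{lead C}\\
\varphi(A_q(u))&\equiv\hat\sa_q(u),\qquad\varphi(D_q(u))\equiv\hat\sd_q(u)
&&\bmod\ \cI_1,\label{lead A}\\
\varphi(B_q^\rr)&\equiv\sum_{|\rr'|=|\rr|}B^{\rr'}\hat E_{\rr'\rr}
&&\bmod\ \cI_1.\label{lead B}
\end{align}

Set $N^{(m)}=\cI_mw$. These are $Y$-submodules, $N^{(0)}=Yw$, and $N^{(m)}=0$ for
large $m$. Let $W\subset N^{(m)}/N^{(m+1)}$ be the image of
$\sum_{|\mm|=m}Y_0C^\mm w$. It is annihilated by $C(u)$, so $\widehat Y_0$ acts on
it through $\bar\Lambda$. Also $N^{(m)}/N^{(m+1)}=\sum_\rr B^\rr W$.

Let $W'$ be the image of $Uw\cap N^{(m)}$ in $N^{(m)}/N^{(m+1)}$. It is a
$U$-submodule containing the classes of $\varphi(C^\mm_q)w$, $|\mm|=m$. By
\eqref{lead C} and the invertibility of $E'$, these classes generate $W$ over
$\bar\Lambda$. By \eqref{lead A} and the claim, $W\subset W'$. By \eqref{lead B}
and the invertibility of $E$, we get $B^\rr W\subset W'$ for all $\rr$. Thus
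$N^{(m)}\subset Uw+N^{(m+1)}$ for every $m$, and $Yw\subset Uw$.
\end{proof}

The next statement extends Corollaries 30--32 of \cite{MV2} to multiple resonances.

\begin{corollary}\label{scalar}
i) Let $V(z,\la)$ be non-congruent. Then all $\mathcal N_m$ are Yangian submodules.
If $\qKZ$ is holomorphic at $(z,\la)$, then images of $U$-submodules are
$Y$-submodules, and preimages of $Y$-submodules are $U$-submodules.

ii) Let $p\notin\Q$, and let $V_q(z',\la')$ be generated by $v_{\bar0}$. Then every
homomorphism $V_q(z',\la')\to\Phi V(z',\la')$ is a scalar multiple of
$\qKZ(z',\la')$. This applies to any map induced by $\qKZ(z,\la)$, or given by
Corollary \ref{filtration}, from a $U$-subquotient isomorphic to $V_q(z',\la')$ to
a $Y$-subquotient isomorphic to $V(z',\la')$.
\end{corollary}

\begin{proof}
Part i) follows from Theorems \ref{functor}, \ref{submodules} and Corollary
\ref{filtration}. In part ii) the map $\eta_q^>$ is invertible at $(z',\la')$, so
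$\qKZ=\eta^<E(\eta_q^>)^{-1}$ is holomorphic there. The coefficient of $q^{nu}$ in
$A_q(u)$ acts on level $l$ of $V_q(z',\la')$ by a nonzero constant times $q^{-l}$.
By \eqref{intertwine Psi} and continuity, it acts on level $l$ of $\Phi V(z',\la')$
by the same scalar. So a homomorphism sends $v_{\bar0}$ to a multiple of
$v_{\bar0}$, and it is determined by this multiple.
\end{proof}

\subsection{Singularities of the hypergeometric map}\label{singularities section}

Fix two orders $\prec$ and $\lhd$. For $H=H^{k,j}_{ab}$, set $\sigma(H)=1$ if
$j>0$, or if $j=0$ and $b\prec a$. Set $\sigma_q(H)=1$ if $b\lhd a$. In the other
cases set these numbers equal to $0$. We call $H$ \emph{polar} if
$\sigma(H)<\sigma_q(H)$, and \emph{degenerate} if $\sigma(H)>\sigma_q(H)$.

\begin{thm}\label{singularities}
Consider $\Psi=\Psi^\prec_\lhd$ on level $l$ at an arbitrary point of $\Omega$.

i) The map $\Psi$ is holomorphic at the point if and only if the point lies on no
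polar hyperplane with $k<l$.

ii) The map $\Psi^{-1}$ is holomorphic at the point if and only if the point lies
on no degenerate hyperplane with $k<l$.

Along each of these hyperplanes of $\Omega$ the pole is simple, and the residue has
rank $\delta_{l-k-1}$ at generic points. For the map $\qKZ$, the polar hyperplanes
are those with $a<b$, $j\le0$. The degenerate ones are those with $a>b$, $j\ge0$,
and those with $a=b$, $j>0$.
\end{thm}

\begin{proof}
Off the hyperplanes with $k<l$, the three factors $\eta^\prec$, $J$, $\rho^\lhd_q$
are holomorphic and invertible by \eqref{dets} and Lemma \ref{continuation}. This
includes the points with $p\in\Q$.

Consider a generic point of $H=H^{k,j}_{ab}$, $k<l$. We use \eqref{dets}, Lemma
\ref{continuation} and Theorem \ref{factorization}; ``invertible'' below includes
``holomorphic''.
\begin{itemize}
\item If $j>0$, then $\eta^\prec J$ is invertible.
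\item If $j=0$ and $b\prec a$, then $\eta^\prec J=(E'\rho^\prec)^{-1}$ is invertible.
\item If $\sigma(H)=0$, then $\eta^\prec J=(\eta^\prec E)S_q^{-1}$, where
$\eta^\prec E$ is invertible.
\item If $\sigma_q(H)=1$, then $\rho_q^\lhd$ is invertible.
\item If $\sigma_q(H)=0$, then $\rho^\lhd_q=S_q(\eta_q^\lhd)^{-1}$, where
$\eta_q^\lhd$ is invertible.
\end{itemize}
In all cases the matrix of $\Psi$ is $G_1S_q^{\sigma(H)-\sigma_q(H)}G_2$ with
invertible $G_1,G_2$. Now Lemma \ref{iota} determines the polar divisors of $\Psi$
and $\Psi^{-1}$ and the ranks of the residues. A meromorphic function is
holomorphic exactly off its polar divisor.
\end{proof}

\begin{example}\label{n=1}
Let $n=l=1$. By the Barnes integral,
\[
\qKZ(z,\la)\doteq[2\la]\,\Gamma(2\la/p)\doteq\frac1{\Gamma(1-2\la/p)} .
\]
This vanishes at $2\la=p,2p,\dots$, which are the hyperplanes $H^{0,j}_{11}$ with
$j>0$. For $2\la=p\notin\Q$, the Yangian module $V(z,\la)$ is irreducible, while
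the image of $\qKZ(z,\la)$ is a proper nonzero submodule of $\Phi V(z,\la)$. So
Theorem \ref{submodules} fails without a non-congruence assumption.
\end{example}

Let $\widehat R^\lhd_q=(\rho_q^\lhd)^{-1}\rho_q^>:V_q(z,\la)\to V_q^\lhd$ and
$\widehat R=\eta^<(\eta^>)^{-1}:V^>\to V(z,\la)$. These are the meromorphic
intertwiners fixing $v_{\bar0}$, that is, the products of $R$ matrices which
reorder the factors. By definition,
\begin{equation}\label{R}
\qKZ=\Psi^<_\lhd\circ\widehat R_q^\lhd=\widehat R\circ\Psi^>_> .
\end{equation}

\begin{corollary}\label{R matrices}
i) Let $V(z,\la)$ be non-congruent. Then $\Psi^<_<$ and $\Psi^>_>$ are holomorphic
and invertible at $(z,\la)$, and each of them identifies the lattice of
$U$-submodules of its source with the lattice of $Y$-submodules of its target. The
filtration $\mathcal K^m$ coincides with the one defined by $\widehat R^<_q$, and
the filtration $\mathcal N_m$ coincides with the one defined by $\widehat R$. In
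particular, if $\qKZ$ is holomorphic at $(z,\la)$, then
\[
\ker\qKZ(z,\la)=\ker\widehat R_q^<,\qquad \im\qKZ(z,\la)=\im\widehat R .
\]

ii) Let $p\notin\Q+\Q\la_1+\dots+\Q\la_n$. Then for every $z\in\C^n$ there is an
order $\lhd$ such that $\Psi^<_\lhd$ is holomorphic and invertible at $(z,\la)$.
Thus $\Phi V(z,\la)\simeq V_q^\lhd(x,y)$, and this isomorphism identifies $\qKZ$
with $\widehat R^\lhd_q$ near $(z,\la)$.
\end{corollary}

\begin{proof}
i) Only hyperplanes with $j=0$ pass through the point. If the two orders coincide,
then $\sigma(H)=\sigma_q(H)$ for all of them. Apply Theorems \ref{singularities},
\ref{functor}, \ref{submodules} and formula \eqref{R}.

ii) Choose a $\Q$-linear map $\ell:\C\to\Q$ with $\ell(p)=1$ and
$\ell(1)=\ell(\la_a)=0$ for all $a$. If the point lies on $H^{k,j}_{ab}$, then
$j=\ell(z_a)-\ell(z_b)$. Let $\lhd$ be the lexicographic order of the pairs
$(\ell(z_a),a)$. Then $\sigma(H)=\sigma_q(H)$ for every hyperplane through the
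point. Apply Theorems \ref{singularities}, \ref{functor} and formula \eqref{R}.
\end{proof}

\begin{remark}
We have not treated the twist $\kappa=1$. In that case the integral \eqref{J} need
not converge, the reduction in Lemma \ref{continuation} fails, and one has to
restrict the map to singular vectors, see \cite{MV2}.
\end{remark}

\begin{remark}
The functor $\Phi$ depends on $\mu$. We do not compare it here with the functor of
\cite{GT2} on the modules where both are defined.
\end{remark}

\end{document}
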